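\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{xurl}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\hypersetup{colorlinks=true,citecolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand\gen[1]{\langle{#1}\rangle}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kdim}{\mathsf{Kdim}}

\begin{document}

\title{A sharp general Nullstellensatz for Jacobson rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

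\begin{abstract}
We prove constructively that a commutative ring $A$ is $\alpha$-Jacobson if and only if $A[X]$ is $(\alpha+1)$-Jacobson, and we give the corresponding criterion at limit ordinals. The same method shows that $A[X]$ is finitely Jacobson whenever $A$ is, with no further hypothesis. In classical mathematics, we compute the least possible $\alpha$ for every Noetherian Jacobson ring from its Krull dimension. These results settle four questions of Kuroki.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, a ring means a commutative ring with $1$.

A ring is Jacobson when each of its prime ideals is an intersection of maximal ones. The general Nullstellensatz of Goldman \cite{Gol51} and Krull \cite{Kru51} says that this property passes from $A$ to $A[X]$.
For use in constructive algebra \cite{MRR88,LQ15}, Wessel \cite[Section 2.4.1]{Wes18} has restated the property as the inclusion $\Jac I\subseteq\Nil I$ for all ideals $I$, and Kuroki \cite{Kur24} has proved the general Nullstellensatz constructively in this form.

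The hypothesis $x\in\Jac I$ acts as an oracle: given $s\in1+\gen x$, it returns an inverse of $s$ modulo $I$.
Kuroki \cite{Kur25a} has called a ring $\alpha$-Jacobson, where $\alpha$ is an ordinal, if $\alpha$ rounds of such queries always suffice to exhibit a power of $x$ in $I$.
The main result of \cite{Kur25a} is that $A[X]$ is $(\alpha+1)$-Jacobson if $A$ is $\alpha$-Jacobson.
The lower bounds given there for polynomial rings in finitely many variables rule out only one round. Finding the least $\alpha$ for $K[X_1,\ldots,X_n]$, with $K$ a field, and for $\Z[X_1,\ldots,X_n]$ has been left open \cite[Problems 1 and 2]{Kur25a}.

In this paper, we determine the exact cost of adjoining a variable to an arbitrary ring.
Our main theorem (\cref{sharp}) states that, for $\alpha>0$, the ring $A[X]$ is $\alpha$-Jacobson \emph{if and only if} each element of $A$ needs fewer than $\alpha$ rounds. In particular,
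\[
A\text{ is $\alpha$-Jacobson}\iff A[X_1,\ldots,X_n]\text{ is $(\alpha+n)$-Jacobson},
\]
and the answers to the two problems are $n+1$ and $n+2$.

The new implication is the one from $A[X]$ to $A$. To prove it, we fix $x\in A$ and answer the first query $s$ about $X$ by imposing the monic equation $X^N=xs$. The remaining queries then descend to queries about $x$.
For the other implication, we refine the arguments of \cite{Kur24,Kur25a}, which go back to Emerton \cite{Eme}, into an elimination theorem that assumes nothing about $A$ (\cref{elimination}). It also contains the main theorem of \cite{Kur24}.

Our elimination is compatible with finite generation of ideals. As a result, $A[X]$ is finitely Jacobson whenever $A$ is (\cref{finite}).
Kuroki \cite[Section 4]{Kur24} has proved this when finitely generated ideals of $A[X]$ contract to finitely generated ideals of $A$, and has left the general case open.

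The results above are constructive, while the last two sections use classical mathematics.
There we compute the least $\alpha$ for every Noetherian Jacobson ring (\cref{noetherian-rank}). It is $\Kdim A+1$ when the dimension is finite. It always exists, which answers \cite[Problem 3]{Kur25a}, and every ordinal occurs.
Finally, we bound the least $\alpha$ for a finitely generated algebra in terms of the dimension of its fibres (\cref{fibres}), and we show that the implication from $A[X]$ to $A$ does not extend to smooth faithfully flat algebras (\cref{not-local}).

\section{\texorpdfstring{$\alpha$}{alpha}-Jacobson rings}
This section fixes the definitions and sets up a way of comparing two rings.
As in \cite{Kur25b}, an ordinal in a constructive argument is a Cantor normal form. We use only induction and the decidability of the order, so classically our proofs apply to all ordinals.
An element and its images under canonical maps are denoted by the same letter, and $A_a$ stands for $A[1/a]$.
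\begin{definition}
    For a subset $U$ of a ring $A$, we write $\gen U_A$ for the ideal that it generates, and we put
    \begin{gather*}
    \Nil_AU:=\{x\in A:x^n\in\gen U_A\text{ for some }n\ge0\},\\
    \Jac_AU:=\{x\in A:1\in\gen{U,s}_A\text{ for all }s\in1+\gen x_A\}.
    \end{gather*}
    The subscript is often dropped. Following \cite{Wes18}, $A$ is \emph{Jacobson} if $\Jac I\subseteq\Nil I$ for all ideals $I$.
\end{definition}
\begin{definition}[{\cite[Section 2]{Kur25a}}]
    Let $x$ be an element of a ring $A$.
    \begin{enumerate}
        \item The pair $(A,x)$ is \emph{$0$-Jacobson} if $x$ is nilpotent.
        \item For $\alpha>0$, it is \emph{$\alpha$-Jacobson} if there are $n\ge0$ and $a_1,\ldots,a_n\in A$ such that, whatever $b_1,\ldots,b_n\in A$ are, the pair
        \[(A/\gen{1-b_1(1-a_1x),\ldots,1-b_n(1-a_nx)},\,x)\]
        is $\beta$-Jacobson for some $\beta<\alpha$.
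    \end{enumerate}
    The ring $A$ is \emph{$\alpha$-Jacobson} if all pairs $(A,x)$ are.
\end{definition}
Our pair $(A,x)$ is the triple $(A,x,x)$ of \cite{Kur25a}.
We call a pair \emph{$({<}\alpha)$-Jacobson} if it is $\beta$-Jacobson for some $\beta<\alpha$. We call $A$ \emph{$({<}\alpha)$-Jacobson} if all pairs $(A,x)$ are, so that $\beta$ may depend on $x$.

The next lemma shows that one query per round is enough.
\begin{lemma}\label{basic}
    Let $A$ be a ring and $x\in A$.
    \begin{enumerate}
        \item If $(A,x)$ is $\alpha$-Jacobson, then $(A/I,x)$ is $\alpha'$-Jacobson for all ideals $I$ and all $\alpha'\ge\alpha$.
        \item Let $\alpha>0$. Then $(A,x)$ is $\alpha$-Jacobson if and only if there is $s\in1+\gen x$ such that $(A/I,x)$ is $({<}\alpha)$-Jacobson for every ideal $I$ with $1\in\gen{I,s}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    \begin{enumerate}
        \item The case $\alpha'=\alpha$ follows by induction on $\alpha$, by keeping the $a_i$ and lifting the $b_i$ to $A$. For $\alpha'>\alpha$, take $n=0$.
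        \item Given the $a_i$ of the definition, put $s:=\prod_i(1-a_ix)$. If $1\in\gen{I,s}$, then each $1-a_ix$ has an inverse $b_i$ modulo $I$, and (1) applies. For the converse, write $s=1-a_1x$ and take $n=1$.\qedhere
    \end{enumerate}
\end{proof}
We call an element $s$ as in (2) an \emph{$\alpha$-witness} for $(A,x)$. By (1), it suffices to test the ideals $I=\gen{1-bs}$ with $b\in A$. Also by (1), being $({<}(\alpha+1))$-Jacobson is the same as being $\alpha$-Jacobson.
\begin{example}[{\cite[Section 2]{Kur25a}}]\label{examples}
    Only the trivial ring is $0$-Jacobson.
    If $x^es=0$ for some $e\ge0$ and $s\in1+\gen x$, then $s$ is a $1$-witness for $(A,x)$.
    A ring is zero-dimensional when every $x$ satisfies such an equation, so zero-dimensional rings are $1$-Jacobson.
    The ring $\Z$ is $2$-Jacobson and is not $1$-Jacobson.
\end{example}
Both directions of the main theorem translate queries in one ring into queries in another. We isolate what such a translation has to satisfy.
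\begin{definition}
    Let $m\ge1$. A \emph{reduction} of a pair $(B,f)$ to pairs $(A_1,x_1),\ldots,(A_m,x_m)$ assigns to each ideal $J$ of $B$ ideals $J_i$ of $A_i$ so that the following conditions hold:
    \begin{itemize}
        \item[(R1)] If $J\subseteq J'$, then $J_i\subseteq J'_i$.
        \item[(R2)] For each $i$ and each $s\in1+\gen{x_i}$, there is $t\in1+\gen f$ such that, for all $J$, $1\in\gen{J,t}$ implies $1\in\gen{J_i,s}$.
        \item[(R3)] If $x_i\in\Nil J_i$ for all $i$, then $f\in\Nil J$.
    \end{itemize}
\end{definition}
\begin{lemma}\label{transfer}
    Suppose that a reduction as above is given.
    \begin{enumerate}
        \item If $f\in\Jac J$, then $x_i\in\Jac J_i$ for all $i$.
        \item If all $(A_i,x_i)$ are $\alpha$-Jacobson (resp.\ $({<}\alpha)$-Jacobson), then so is $(B,f)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Item 1 is immediate from (R2). For item 2, we show by induction on $\alpha$ that, for every $J$, the pair $(B/J,f)$ is $\alpha$-Jacobson if all $(A_i/J_i,x_i)$ are.
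    \begin{enumerate}
        \item The case $\alpha=0$ is (R3).
        \item Let $\alpha>0$. Take $s_i\in1+\gen{x_i}$ whose image is an $\alpha$-witness for $(A_i/J_i,x_i)$. Take $t_i$ for $s_i$ as in (R2), and put $t:=t_1\cdots t_m$. Let $J'\supseteq J$ satisfy $1\in\gen{J',t}$. Then $J'_i\supseteq J_i$ and $1\in\gen{J'_i,s_i}$, so $(A_i/J'_i,x_i)$ is $\beta_i$-Jacobson for some $\beta_i<\alpha$. By \cref{basic}-(1) and the inductive hypothesis, $(B/J',f)$ is $(\max_i\beta_i)$-Jacobson. Hence $t$ is an $\alpha$-witness for $(B/J,f)$.
    \end{enumerate}
    Now take $J=0$ and use \cref{basic}-(1). The version for ${<}\alpha$ follows by taking the maximum of $m$ ordinals.
\end{proof}

\section{The sharp general Nullstellensatz}
This section contains the proof of the main theorem. We rely on the following standard facts, all of which are constructive.
\begin{proposition}\label{standard}
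    Let $B$ be an $A$-algebra.
    \begin{enumerate}
        \item If $B$ is generated by elements integral over $A$, then $B$ is integral over $A$.
        \item If $B$ is integral over $A$ and $b\in B^\times$, then $b^{-1}=p(b)$ for some $p\in A[T]$. In particular, if $b$ comes from $A$, then so does $b^{-1}$.
        \item If $B$ is an integral extension of $A$, then $A\cap\Nil_BI=\Nil_AI$ for all ideals $I$ of $A$.
        \item If $f\in A[X]$ and $1-Xf$ is invertible, then $f$ is nilpotent.
    \end{enumerate}
\end{proposition}
\begin{proof}
    For (1), see \cite[Section VI-1]{MRR88}. For (2), multiply a monic equation of degree $n$ for $b^{-1}$ by $b^n$. Item 3 is lying over \cite[Section VI-3]{LQ15}. Item 4 holds because the non-constant coefficients of an invertible polynomial are nilpotent \cite[Lemma II-2.6]{LQ15}.
\end{proof}
\begin{definition}
    Let $B$ be an $A$-algebra and $r\ge1$. We call $a_1,\ldots,a_r\in A$ an \emph{integral sequence} for $B$ if $(B/\gen{a_1,\ldots,a_{i-1}})_{a_i}$ is integral over $A_{a_i}$ for every $i$.
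\end{definition}
An integral sequence can be refined so that it survives the inversion of an element. The products $ad_k$ in the proof also appear in \cite[Section 3]{Kur25a}.
\begin{lemma}\label{refine}
    Let $a_1,\ldots,a_r$ be an integral sequence for $B$, and let $f\in B$. Then $B_f$ has an integral sequence that generates the same ideal of $A$.
\end{lemma}
\begin{proof}
    Fix $i$, and put $a:=a_i$ and $B':=B/\gen{a_1,\ldots,a_{i-1}}$. In $B'_a$, we have an equation
    \[d_nf^n+d_{n-1}f^{n-1}+\cdots+d_0=0,\]
    where $d_k\in A$ and $d_n$ is a power of $a$. Replace the term $a_i$ by the block $ad_0,\ldots,ad_{n-1},a$, and do this for every $i$. The $i$th block generates $\gen{a_i}$, so it remains to check two things.
    \begin{enumerate}
        \item Let $k<n$ and $E:=(B'_f/\gen{ad_0,\ldots,ad_{k-1}})_{ad_k}$. In $E$, the elements $a,d_k,f$ are invertible and $d_0,\ldots,d_{k-1}$ vanish. Dividing the equation by $d_kf^n$ shows that $1/f$ is integral over $A_{ad_k}$. The $A_{ad_k}$-algebra $E$ is generated by $1/f$ and the image of $B'_a$. Hence it is integral by \cref{standard}-(1).
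        \item In $(B'_f/\gen{ad_0,\ldots,ad_{n-1}})_a$, the unit $d_nf^n$ vanishes. Hence this ring is trivial, and so integral over $A_a$.\qedhere
    \end{enumerate}
\end{proof}
Once $f$ has been inverted, a reduction is obtained simply by contracting ideals.
\begin{lemma}\label{key}
    Let $B$ be an $A$-algebra and $f\in B$. Let $c_1,\ldots,c_m$ be an integral sequence for $B_f$ with $f\in\Nil_B(c_1,\ldots,c_m)$. For an ideal $J$ of $B$, put
    \[E_i(J):=(B/\gen{J,c_1,\ldots,c_{i-1}})_{c_if},\qquad J_i:=\ker(A\to E_i(J)).\]
    This is a reduction of $(B,f)$ to $(A,c_1),\ldots,(A,c_m)$.
\end{lemma}
\begin{proof}
    Condition (R1) is clear.

    For (R2), let $c:=c_i$, $s\in1+\gen c_A$, and $E:=E_i(0)$. The ring $E$ is integral over $A_c$. Since $A_c/\gen s=A/\gen s$, the ring $E/\gen s$ is integral over $A$. By \cref{standard}-(2), there is $p\in A[T]$ such that $t:=1-fp(f)\in B$ maps into $\gen s_E$.
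    Suppose that $1\in\gen{J,t}_B$. Then $t$ is invertible in the quotient $E_i(J)$ of $E$, and hence so is $s$. By \cref{standard}-(2) again, the inverse of $s$ has the form $v/c^e$ with $v\in A$. Thus $c^e-vs\in J_i$. Since $1\in\gen{c^e,s}_A$, we get $1\in\gen{J_i,s}_A$.

    For (R3), suppose that $c_i\in\Nil J_i$ for all $i$, and put $H_i:=\gen{J,c_1,\ldots,c_i}_B$. The element $c_i$ is both nilpotent and invertible in $E_i(J)$, so this ring is trivial. That is, $c_if\in\Nil H_{i-1}$. If $f^k\in H_i$, then $f^{k+1}\in\gen{H_{i-1},c_if}\subseteq\Nil H_{i-1}$. Starting from $f\in\Nil H_m$, we therefore reach $f\in\Nil H_0=\Nil J$.
\end{proof}
\begin{corollary}[{cf.\ \cite[Section 3]{Kur25a}}]\label{ascent}
    Let $A$ be $\alpha$-Jacobson and $a\in A$. Let $B$ be an $A$-algebra with $B_a$ integral over $A_a$. Then $(B,af)$ is $\alpha$-Jacobson for all $f\in B$.
\end{corollary}
\begin{proof}
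    The one-term sequence $a$ is integral for $B$, and $af\in\Nil_Ba$. Apply \cref{refine,key} to $af$, and then \cref{transfer}.
\end{proof}
\begin{theorem}\label{elimination}
    Let $A$ be any ring, $f,g\in A[X]$, and $B:=A[X]/\gen{1-g(1-Xf)}$. Then $B_f$ has an integral sequence $c_1,\ldots,c_m\in A$ with $f\in\Nil_B(c_1,\ldots,c_m)$. In particular, $(B,f)$ reduces to $(A,c_1),\ldots,(A,c_m)$.
\end{theorem}
\begin{proof}
    As in \cite[Section 3]{Kur24}, we go through the coefficients of the relation from the top. Write $1-g(1-Xf)=a_1X^{r-1}+\cdots+a_r$. Modulo $a_1,\ldots,a_{i-1}$, this polynomial becomes monic after division by $a_i$. Hence $a_1,\ldots,a_r$ is an integral sequence for $B$.
    The element $1-Xf$ is invertible in $B/\gen{a_1,\ldots,a_r}=(A/\gen{a_1,\ldots,a_r})[X]$, so $f\in\Nil_B(a_1,\ldots,a_r)$ by \cref{standard}-(4). Now apply \cref{refine,key}.
\end{proof}
\begin{remark}\label{recover}
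    The main theorem of \cite{Kur24} follows at once. If $f\in\Jac_{A[X]}J$, then $J$ contains some $1-g(1-Xf)$, and we may view $J$ as an ideal of $B$. Then $c_i\in\Jac J_i$ by \cref{transfer}-(1). If $A$ is Jacobson, (R3) gives $f\in\Nil J$.
\end{remark}
To go back from $A[X]$ to $A$, we need a reduction in the opposite direction.
\begin{lemma}\label{descent}
    Let $B$ be an integral extension of $A$. Let $x\in A$ and $f\in B$ satisfy $\Nil_Bx=\Nil_Bf$. Then $I\mapsto\gen I_B$ is a reduction of $(A,x)$ to $(B,f)$.
\end{lemma}
\begin{proof}
    Condition (R1) is clear. Let $s\in1+\gen f_B$. In $B/\gen s$, the element $f$ is invertible, and hence so is $x$. By \cref{standard}-(2), there is $a\in A$ with $t:=1-ax\in\gen s_B$. Then $1\in\gen{I,t}_A$ implies $1\in\gen{I,s}_B$, which is (R2).
    If $f\in\Nil_BI$, then $x\in A\cap\Nil_BI=\Nil_AI$ by \cref{standard}-(3), which is (R3).
\end{proof}
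We can now prove the main theorem. For successor ordinals, the implication from (1) to (2) is the main result of \cite{Kur25a}.
\begin{theorem}[The Sharp General Nullstellensatz]\label{sharp}
    For every ring $A$ and every ordinal $\alpha>0$, the following are equivalent:
    \begin{enumerate}
        \item The ring $A$ is $({<}\alpha)$-Jacobson.
        \item The ring $A[X]$ is $\alpha$-Jacobson.
        \item The pair $(A[X],X)$ is $\alpha$-Jacobson.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Assume (1), and let $f\in A[X]$. For every $g\in A[X]$, the pair $(A[X]/\gen{1-g(1-Xf)},f)$ is $({<}\alpha)$-Jacobson by \cref{elimination} and \cref{transfer}. Hence $1-Xf$ is an $\alpha$-witness for $(A[X],f)$. This proves (2), and (3) is a special case of (2).

    Assume (3), and let $s=1+s_1X+\cdots+s_{N-1}X^{N-1}$ be an $\alpha$-witness for $(A[X],X)$, where $N\ge1$. Given $x\in A$, put
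    \[h:=X^N-xs,\qquad B:=A[X]/\gen h.\]
    We have $1\in\gen{X^N,s}=\gen{h,s}$, so $(B,X)$ is $({<}\alpha)$-Jacobson.
    Since $h$ is monic of degree $N$, the ring $B$ is an integral extension of $A$.
    In $B$, we have $X^N=xs$ with $s$ invertible, so $\Nil_Bx=\Nil_BX$.
    Thus, $(A,x)$ is $({<}\alpha)$-Jacobson by \cref{descent,transfer}. This proves (1).
\end{proof}
\begin{corollary}\label{iff}
    Let $n\ge0$, and let $B$ be $A[X_1,\ldots,X_n]$ or any integral extension of it. For every ordinal $\alpha$, the ring $A$ is $\alpha$-Jacobson if and only if $B$ is $(\alpha+n)$-Jacobson.
\end{corollary}
\begin{proof}
    For the polynomial ring, apply \cref{sharp} with $\alpha+1,\ldots,\alpha+n$. The property ascends along an integral extension by \cref{ascent} with $a=1$, and it descends by \cref{descent} with $f=x$.
\end{proof}
Together with \cref{examples}, this solves \cite[Problems 1 and 2]{Kur25a}.
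\begin{corollary}
    If $K$ is a nontrivial zero-dimensional ring, then $K[X_1,\ldots,X_n]$ is $(n+1)$-Jacobson and is not $n$-Jacobson. The ring $\Z[X_1,\ldots,X_n]$ is $(n+2)$-Jacobson and is not $(n+1)$-Jacobson.
\end{corollary}

\section{Finitely Jacobson rings}
We next remove the contraction hypothesis from the second Nullstellensatz of \cite{Kur24}.
\begin{definition}[{\cite{MDI22}, \cite[Section 1]{Lom23}}]
    A ring is \emph{finitely Jacobson} if $\Jac I\subseteq\Nil I$ for all of its finitely generated ideals $I$.
\end{definition}
The ideals $J_i$ of \cref{key} need not be finitely generated when $J$ is. A standard use of Fitting ideals provides a substitute.
\begin{lemma}\label{fitting}
    Let $E$ be a finitely presented integral $R$-algebra, and let $N:=\ker(R\to E)$. Then there is a finitely generated ideal $I$ of $R$ with $I\subseteq N\subseteq\Nil I$.
\end{lemma}
\begin{proof}
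    Write $E=R[Y_1,\ldots,Y_k]/\gen{q_1,\ldots,q_l}$, and take monic polynomials $p_j$ of positive degree with $p_j(Y_j)=0$ in $E$. The algebra $F:=R[Y_1,\ldots,Y_k]/\gen{p_1(Y_1),\ldots,p_k(Y_k)}$ is a free $R$-module of some finite rank $n$, and $E=F/\gen{q_1,\ldots,q_l}$.
    Hence the $R$-module $E$ is the cokernel of a finite matrix with $n$ rows, and its annihilator is $N$. The ideal $I$ of $n\times n$ minors satisfies $N^n\subseteq I\subseteq N$ \cite[Section IV-9]{LQ15}.
\end{proof}
\begin{theorem}\label{finite}
    A ring $A$ is finitely Jacobson if and only if $A[X]$ is finitely Jacobson.
\end{theorem}
\begin{proof}
    The property passes to quotients by finitely generated ideals, and so from $A[X]$ to $A$.

    Let $A$ be finitely Jacobson, $J$ be a finitely generated ideal of $A[X]$, and $f\in\Jac J$. Take $c_i$ and $J_i$ as in \cref{recover}, so that $c_i\in\Jac J_i$. By (R3), it suffices to prove $c_i\in\Nil J_i$ for each $i$. Put $c:=c_i$. The integral $A_c$-algebra
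    \[E_i(J)=A_c[X,Y]/\gen{J,c_1,\ldots,c_{i-1},1-fY}\]
    is finitely presented. Apply \cref{fitting} to it, and let $I\subseteq A$ be generated by numerators of the finitely many generators obtained. Then $I\subseteq J_i$ and $cJ_i\subseteq\Nil_AI$.

    Let $s\in1+\gen c$. Multiplying $1\in\gen{J_i,s}$ by $c$ gives $c\in\Nil(I,s)$. Since $1\in\gen{c,s}$, we get $1\in\gen{I,s}$. Hence $c\in\Jac I$. Since $I$ is finitely generated, $c\in\Nil I\subseteq\Nil J_i$.
\end{proof}
\begin{corollary}
    All finitely presented algebras over a finitely Jacobson ring are finitely Jacobson.
\end{corollary}
Finite generation would not suffice here. Indeed, a ring whose quotients are all finitely Jacobson is Jacobson, while $\Q[X_0,X_1,\ldots]$ is finitely Jacobson without being Jacobson \cite[Section 4]{Kur24}.

\section{Noetherian Jacobson rings}
From now on, we work in ZFC. Let $\rho(A,x)$ (resp.\ $\rho(A)$) be the least $\alpha$ for which $(A,x)$ (resp.\ $A$) is $\alpha$-Jacobson, or $\infty$ if there is none. The rings with $\rho(A)<\infty$ are the \emph{strongly Jacobson} rings of \cite[Section 4]{Kur25a}. For a nontrivial ring $A$, \cref{sharp} reads
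\begin{equation}\label{rank-formula}
    \rho(A[X])=\sup_{x\in A}\bigl(\rho(A,x)+1\bigr).
\end{equation}
In this section, we compute $\rho$ for Noetherian Jacobson rings. We begin with a covering lemma.
\begin{lemma}\label{cover}
    Let $I_1,\ldots,I_m$ be ideals of a ring $B$ and $f,c_1,\ldots,c_m\in B$, where $m\ge1$. Suppose that for every prime $\fq$ of $B$ there is $j$ with $I_j\subseteq\fq$ and $c_j\notin\fq$. Then
    \[\rho(B,f)\le\max_j\rho(B/I_j,c_jf),\]
    with equality if all $c_j$ are $1$.
\end{lemma}
\begin{proof}
    The ideals $J_j:=(J+I_j)/I_j$ form a reduction. For (R2), lift $s$ to $1+\gen{c_jf}_B$. For (R3), if $f\notin\Nil J$, take a prime $\fq\supseteq J$ with $f\notin\fq$; then $c_jf\notin\Nil J_j$ for the corresponding $j$. Now use \cref{transfer}, and \cref{basic}-(1) for the equality.
\end{proof}
In particular, $\rho$ can be computed on the factors of a finite product, and on the quotients of a Noetherian ring by its minimal primes.

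We use the ordinal-valued Krull dimension of a Noetherian ring $A$ (see \cite{GR73,Gul74}). For primes $\fp$, it is given recursively by
\[\Kdim(A/\fp):=\sup\{\Kdim(A/\fq)+1:\fq\supsetneq\fp\text{ prime}\},\]
and $\Kdim A$ is the maximum over the minimal primes. The trivial ring has dimension $-1$. Below, $2+\delta$ is an ordinal sum, so that $2+\delta=\delta$ for infinite $\delta$, and $2+(-1):=1$.
\begin{theorem}\label{noetherian-pair}
    If $A$ is a Noetherian Jacobson domain and $x\in A$ is nonzero, then $\rho(A,x)=2+\Kdim(A/\gen x)$.
\end{theorem}
\begin{proof}
    By Noetherian induction, we may assume the theorem for $A/\fq$ for all primes $\fq\ne0$. If $x$ is a unit, then $0$ is a $1$-witness, and $\rho(A,x)=1$. So let $\delta:=\Kdim(A/\gen x)\ge0$.

    We first prove $\rho(A,x)\le2+\delta$. Since $\Jac0=0$, there is a non-unit $s\in1+\gen x$. Let $I$ be a proper ideal with $1\in\gen{I,s}$, and let $\fq$ be a minimal prime over $I$. Then $\fq\ne0$. If $x\in\fq$, then $\rho(A/\fq,x)=0$. Otherwise, every prime containing $\gen{\fq,x}$ has height at least $2$, so it is not minimal over $x$ by the principal ideal theorem. Hence
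    \[\rho(A/\fq,x)=2+\Kdim(A/\gen{\fq,x})<2+\delta.\]
    By \cref{cover}, $\rho(A/I,x)<2+\delta$. Thus, $s$ is a $(2+\delta)$-witness.

    For the reverse inequality, note that $\rho(A,x)\ne0$. Let $1\le\beta<2+\delta$ and $s\in1+\gen x$. We show that $s$ is not a $\beta$-witness by finding a prime $\fq$ with $1\in\gen{\fq,s}$ and $\rho(A/\fq,x)\ge\beta$.
    \begin{enumerate}
        \item Let $\beta=1$. Since $x$ is not a unit, $xs\ne0$. Take a maximal ideal $\fq$ that does not contain $xs$.
        \item Let $\beta=2+\gamma$ with $0\le\gamma<\delta$. There is a prime $\fp\ni x$, not minimal over $x$, with $\Kdim(A/\fp)\ge\gamma$. By prime avoidance, some $y\in\fp$ lies in no minimal prime over $x$. Put $h:=ys+1-s$. Then $1\in\gen{h,s}$ and $h\equiv y\pmod x$. Hence $h$ lies in $\fp$ and in no minimal prime over $x$; in particular, $h\ne0$. Let $\fq\subseteq\fp$ be a minimal prime over $h$. It has height $1$, so it would be minimal over $x$ if it contained $x$. Hence $x\notin\fq$, and $\rho(A/\fq,x)=2+\Kdim(A/\gen{\fq,x})\ge2+\gamma$.\qedhere
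    \end{enumerate}
\end{proof}
The following corollary answers \cite[Problem 3]{Kur25a}: all Noetherian Jacobson rings are strongly Jacobson.
\begin{corollary}\label{noetherian-rank}
    Let $A$ be a nontrivial Noetherian Jacobson ring and $\delta:=\Kdim A$. Then $\rho(A[X])=2+\delta$, and
    \[\rho(A)=\begin{cases}
        \delta+1&\text{if $\delta$ is finite,}\\
        \delta&\text{if $\delta$ is an infinite limit ordinal,}\\
        \gamma&\text{if $\delta=\gamma+1$ is infinite.}
    \end{cases}\]
\end{corollary}
\begin{proof}
    In view of \eqref{rank-formula}, both assertions follow if $2+\delta$ is the least ordinal that exceeds every $\rho(A,x)$. To prove this, we may assume by \cref{cover} that $A$ is a domain. For $x\ne0$, we have $\Kdim(A/\gen x)<\delta$.
    On the other hand, for $-1\le\gamma<\delta$, some $x\ne0$ satisfies $\Kdim(A/\gen x)\ge\gamma$. Indeed, take $x=1$ if $\gamma=-1$, and otherwise take $x$ in a nonzero prime $\fp$ with $\Kdim(A/\fp)\ge\gamma$. Now apply \cref{noetherian-pair}.
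\end{proof}
It follows that the hierarchy never collapses, and that $\rho(A)$ alone does not determine $\rho(A[X])$ at limit ordinals.
\begin{corollary}
    Every ordinal equals $\rho(A)$ for some Noetherian ring $A$. For every infinite limit ordinal $\lambda$, there are Noetherian rings $A$ and $A'$ with
    \[\rho(A)=\rho(A')=\lambda,\qquad\rho(A[X])=\lambda,\qquad\rho(A'[X])=\lambda+1.\]
\end{corollary}
\begin{proof}
    The trivial ring gives $0$. By \cref{noetherian-rank}, it suffices to find a Noetherian Jacobson ring of any given dimension $\delta$; for $A$ and $A'$, take $\delta=\lambda$ and $\delta=\lambda+1$.

    There is a Noetherian ring $R$ with $\Kdim R\ge\delta$ \cite{GR73,Gul74}. The localization $B$ of $R[Y]$ at the monic polynomials is Noetherian, and it is Jacobson by \cite{BH80} (see also \cite[Lemma 2.4]{Kem11}). The map $\fp\mapsto\fp B$ from $\Spec R$ to $\Spec B$ is strictly increasing, so $\Kdim B\ge\delta$. The values of the rank function of a well-founded order form an initial segment of the ordinals. Hence $\Kdim(B/\fq)=\delta$ for some prime $\fq$.
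\end{proof}
Outside the Noetherian case, \cref{sharp} is not a statement about Krull dimension. Rings of the kind studied by Seidenberg \cite{Sei54} show this.
\begin{example}
    Let $L:=\Q(t)$, $M:=XL[X]$, and $A:=\Q+M$. The only prime of $A$ containing $X$ is $M$. Since $A_X=L[X,X^{-1}]$, the other nonzero primes are pairwise incomparable and meet $1+M$. Hence $A$ is a one-dimensional domain. For $x\ne0$, the non-unit $1-Xx$ is therefore a $2$-witness for $(A,x)$, and so $\rho(A[Y])\le3$.
    However, $A[Y]$ has the chain of primes $0\subsetneq P\subsetneq M[Y]\subsetneq\gen{M,Y}$, where $P$ is the kernel of the map $A[Y]\to L[X]$ with $Y\mapsto t$. Thus, $\rho(A[Y])<\Kdim A[Y]+1$.
\end{example}

\section{Finitely generated algebras}
In this section, we ask how much of \cref{sharp} remains true for other finitely generated algebras. Among those with fibres of dimension at most $d$, the polynomial ring turns out to be the worst case.
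\begin{theorem}\label{fibres}
    Let $d\ge0$ be an integer. Let $B$ be a finitely generated $A$-algebra with $\Kdim(B\otimes_A\kappa(\fp))\le d$ for all primes $\fp$ of $A$, where $\kappa(\fp)$ is the residue field. Then
    \[\rho(B)\le\rho(A[T_1,\ldots,T_d])\le\rho(A)+d.\]
\end{theorem}
\begin{proof}
    The second inequality is part of \cref{iff}. For the first, we may assume that $A$ is nontrivial and that $R:=A[T_1,\ldots,T_d]$ is $\alpha$-Jacobson. Let $f\in B$.

    Fix $\fp$. By Noether normalization, $B\otimes_A\kappa(\fp)$ is integral over a $\kappa(\fp)$-subalgebra with $d$ generators. After scaling, these come from $B$, and they make $B$ an $R$-algebra. Each of the finitely many generators $z$ of $B$ satisfies a relation
    \[r_nz^n+\cdots+r_0\in\fp B\qquad(r_k\in R,\ r_n\in A\setminus\fp).\]
    Hence there are $c\in A\setminus\fp$ and a finitely generated ideal $I\subseteq\fp$ such that $(B/IB)_c$ is integral over $R_c$. By \cref{ascent}, $\rho(B/IB,cf)\le\alpha$.

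    As $\fp$ varies, the sets $V(I)\cap D(c)$ cover $\Spec A$. Finitely many of them suffice, because the constructible topology is compact. Thus, $\rho(B,f)\le\alpha$ by \cref{cover}.
\end{proof}
One might expect the first inequality to be an equality when $B$ is smooth and faithfully flat of relative dimension $d$. This is false for every $d$. Indeed, with $A$ and $u$ as in the next proposition, $B:=(A_u\times A_{1-u})[T_1,\ldots,T_d]$ satisfies $\rho(B)\le3+d<\rho(A[T_1,\ldots,T_d])$ by \cref{iff}.
\begin{proposition}\label{not-local}
    There are a ring $A$ and $u\in A$ such that $A_u$ and $A_{1-u}$ are $3$-Jacobson, but $A$ is not.
\end{proposition}
\begin{proof}
    Let $D:=\Z[u]$ and $x:=u(1-u)$, and enumerate $1+\gen x_D$ as $s_1,s_2,\ldots$. Put $L_n:=\Q[u][1/(s_1\cdots s_n)]$, $R_n:=L_n[T]$, and
    \[A:=\Bigl\{(r_n)\in\prod_{n\ge1}R_n:(r_n)\text{ is eventually constant with value in }D\Bigr\}.\]
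    We regard $D$ as the subring of constant sequences.
    Since $R_n/\gen x\cong\Q[T]\times\Q[T]$, we have $\rho(R_n,x)=3$ by \cref{noetherian-pair}. Every $s\in1+\gen x_A$ is eventually equal to some $s_j$, so it is invertible in the quotient $R_n$ of $A$ for large $n$. Hence $(A,x)$ has no $3$-witness.

    By symmetry, it remains to treat $A_u$. This ring is built in the same way from $D':=D_u$, $L'_n:=(L_n)_u$, and $R'_n:=L'_n[T]$. For every $N$, it is the product of $R'_1,\ldots,R'_N$ and the ring of sequences indexed by $n>N$, which we call a \emph{tail}. Each element becomes constant in a suitable tail. Since $\rho(R'_n)=3$, it suffices by \cref{cover} to prove $\rho(C,w)\le3$ for a tail $C$ and a nonzero $w\in D'$.
    \begin{enumerate}
        \item Write $w=u^kv$ with $k\in\Z$, $v\in\Z[u]$, and $v(0)\ne0$. Put $s:=1-2v/u\in1+\gen w_{D'}$. We claim that $s$ is a unit in no $L'_n$. The polynomial $us=u-2v$ has odd content, so its primitive part $p$ has a nonzero even constant term. If $s$ were a unit in $L'_n$, then $p$ would divide a power of $s_1\cdots s_n$ in $\Q[u]$, and hence in $\Z[u]$ by Gauss's lemma. This is impossible, since $s_j(0)=1$.
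        \item We show that $s$ is a $3$-witness for $(C,w)$. Let $h:=1-bs$ with $b\in C$; we need $\rho(C/\gen h,w)\le2$. By (1), all components of $h$ are nonzero, so $\rho(R'_n/\gen h)\le2$ by \cref{noetherian-rank}. Replacing $C$ by a later tail, we may therefore assume that $h$ is a nonzero element of $D'$. By \cref{noetherian-rank} again, some $t\in1+\gen w_{D'}$ is a $2$-witness for $(D'/\gen h,w)$.
        \item We finish by showing that $t$ is also a $2$-witness for $(C/\gen h,w)$. Let $h':=1-b't$ with $b'\in C$, and let $h'_\infty\in D'$ be its eventual value. Then $C/\gen{h,h'}$ is a finite product in which each factor is an algebra over some $L'_n/\gen h$ or over $F:=D'/\gen{h,h'_\infty}$. By \cref{examples} and \cref{cover}, it suffices to find, in each of these base rings, an equation $w^e\sigma=0$ with $\sigma\in1+\gen w$.
        The rings $L'_n/\gen h$ have one, since they are zero-dimensional. By the choice of $t$, the pair $(F,w)$ has a $1$-witness $\tau$. A maximal ideal of $F$ that does not contain $\tau$ must contain $w$. Since $F$ is Jacobson, $w^e\tau^e=0$ for some $e$.\qedhere
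    \end{enumerate}
\end{proof}

\end{document}
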